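\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hk}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ok}{\mathfrak{o}}
\newcommand{\qk}{\mathfrak{q}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dup}{\operatorname{dup}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\oplusp}{\mathbin{\overset{\perp}{\oplus}}}
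\newcommand{\iiso}{\overset{\mathrm{i}}{\simeq}}

\begin{document}

\title{A short proof of the invariance of the dup-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quadratic Lie algebras. Invariants. Hyperplanes. Double
  extensions.}

\subjclass[2020]{17B05, 17B30}


\begin{abstract}
  Duong, Pinczon and Ushirobira proved that isomorphic quadratic Lie
  algebras have the same dup-number. We prove this in a few lines, by
  describing the dup-number in terms of the Lie bracket alone. The
  same idea shortens the classification of singular quadratic Lie
  algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\g,B)$ be a quadratic Lie algebra, that is, a finite-dimensional
complex Lie algebra with a non-degenerate invariant symmetric bilinear
form. Its associated 3-form is $I(X,Y,Z) = B([X,Y],Z)$. Following
Duong, Pinczon and Ushirobira \cite{DPU}, put
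\[ \Vs_I := \{ \alpha \in \g^* \mid \alpha \wedge I = 0 \}, \qquad
   \dup(\g) := \dim(\Vs_I), \]
and call $\g$ {\em singular} if it is non-Abelian and $\dup(\g) \neq
0$. Since $B$ enters the definition, it is only evident that the
dup-number is preserved by i-isomorphisms (isometric isomorphisms).
The main theorem of \cite{DPU}, Theorem 8 of that paper, states:

\begin{center}
  {\em isomorphic quadratic Lie algebras have the same dup-number.}
\end{center}

The proof in \cite{DPU} rests on a structure theory. One splits off a
central ideal, realizes the solvable singular algebras as double
extensions (using the classification in \cite{PU07} when $\dup(\g) =
3$), and then computes their invariant forms by a case analysis. The
theorem was extended to superalgebras in \cite{DU}, where this
computation is again the route described for Lie algebras.

We show that these steps can all be omitted, because the space $\Vs_I$
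itself can be defined without $B$ (Proposition \ref{hyper} and
Corollary \ref{main}):

\bigskip

{\sc Theorem 1:}

{\em Let $(\g,B)$ be a quadratic Lie algebra. A non-zero $\alpha \in
  \g^*$ lies in $\Vs_I$ if, and only if,
  \[ \dim \left( [\ker(\alpha), \ker(\alpha)] \right) \leq 1. \]
  Hence $\g \simeq \g'$ implies $\dup(\g) = \dup(\g')$.}

\bigskip

The whole proof consists of Lemma \ref{wedge} and Section
\ref{Sdup}. Its one idea is that, if $I(X,Y,Z) \neq 0$, then $[Y,Z]$,
$[Z,X]$ and $[X,Y]$ are linearly independent. For $X$, $Y$, $Z$
ranging over $\g$, this amounts to the known bound $\dim([\g,\g]) \geq
3$ for non-Abelian $\g$ (\cite{PU07}, see also \cite{BRa}). We let
them range over a hyperplane instead. We have not found the resulting
description of $\Vs_I$ in the literature.

The later sections are not needed for Theorem 1. They show that the
structure theory, which came before the invariance in \cite{DPU},
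follows quickly from it. First we find all invariant forms
(Proposition \ref{forms}):

\bigskip

{\sc Theorem 2:}

{\em Let $(\g,B)$ be a singular quadratic Lie algebra with center
  $\Zs(\g)$ of dimension $z$. Every invariant symmetric bilinear form
  on $\g$ agrees with a multiple of $B$ on $[\g,\g] \times \g$. The
  space of these forms has dimension $1 + z(z+1)/2$.}

\bigskip

This is obtained in \cite{DPU} under the assumption $\Zs(\g) \subset
[\g,\g]$; for oscillator algebras, see also \cite{BRo, BRR}. Next, we
recover the classification, which is Theorems 2, 3 and 6 of \cite{DPU}
(Propositions \ref{structure}, \ref{iso} and \ref{orbits}):

\bigskip

{\sc Theorem 3:}

{\em
\begin{enumerate}
\item A singular quadratic Lie algebra is either the orthogonal sum of
  $\ok(3)$ and a central ideal, or the double extension $\g_C$ of a
  quadratic vector space by a non-zero skew-symmetric map $C$.

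\item Isomorphic solvable singular quadratic Lie algebras are
  i-isomorphic.

\item The $\OO(n)$-orbits in the projective space $\PP(\ok(n))$
  correspond bijectively, by $C \mapsto \g_C$, to the isomorphism
  classes of solvable singular quadratic Lie algebras of dimension
  $n+2$.
\end{enumerate}}

\bigskip

Double extensions are due to Kac, Medina--Revoy and
Favre--Santharoubane \cite{Kac, MR, FS}, and a weak form of (3) is
already in \cite{FS}. The proof of (2) in \cite{DPU} uses Fitting
components, $\mathfrak{sl}(2)$-triples and nilpotent orbits. We
replace these by the square root of an operator, a classical device
\cite[Ch.~XI]{Gan} recalled in the Appendix. For the general problem
of uniqueness of invariant metrics, see \cite{CBR}.

\section{Preliminaries}

\subsection{} Vector spaces are complex and finite-dimensional. For a
subspace $\hk$ of a Lie algebra $\g$, not necessarily a subalgebra,
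$[\hk,\hk]$ is the span of the brackets of elements of $\hk$. We write
${}^tA$ for the pull-back of forms by a linear map $A$.

A symmetric bilinear form $B$ on $\g$, possibly degenerate, is {\em
  invariant} if $B([X,Y],Z) = B(X,[Y,Z])$ for all $X$, $Y$, $Z \in
\g$. The trilinear form
\[ I_B(X,Y,Z) := B([X,Y],Z) \]
then vanishes for $X = Y$ and for $Y = Z$, so it is alternating. For a
quadratic Lie algebra $(\g,B)$ we write $I = I_B$, and invariance
gives $\Zs(\g) = [\g,\g]^\perp$.

\subsection{} The following fact is standard.

\begin{lem} \label{wedge}
  Let $I$ be an alternating 3-form on a vector space $V$ and let
  $\alpha \in V^*$ be non-zero. Then $\alpha \wedge I = 0$ if, and
  only if, the restriction of $I$ to $\ker(\alpha)$ is zero.
\end{lem}

\begin{proof}
  Expand $I$ in a basis $\alpha_1 = \alpha, \alpha_2, \dots, \alpha_n$
  of $V^*$. Both conditions say that each monomial $\alpha_i \wedge
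  \alpha_j \wedge \alpha_k$ occurring in $I$ contains $\alpha_1$.
\end{proof}

\section{Invariance of the dup-number} \label{Sdup}

\begin{lem} \label{three}
  Let $B$ be an invariant symmetric bilinear form on a Lie algebra
  $\g$ and let $\hk$ be a subspace with $\dim([\hk,\hk]) \leq 2$. Then
  $B([\hk,\hk],\hk) = 0$.
\end{lem}

\begin{proof}
  Let $X$, $Y$, $Z \in \hk$ and $c = I_B(X,Y,Z)$. As $I_B$ is
  alternating, the matrix of $B$-products of $[Y,Z]$, $[Z,X]$, $[X,Y]$
  with $X$, $Y$, $Z$ is $c \, \Id_3$. The three brackets are linearly
  dependent, so $c = 0$.
\end{proof}

\begin{prop} \label{hyper}
  Let $(\g,B)$ be a quadratic Lie algebra, let $\alpha \in \g^*$ be
  non-zero and put $\hk = \ker(\alpha)$. The following are equivalent:
  \begin{enumerate}
  \item $\alpha \wedge I = 0$,
  \item $[\hk,\hk] \subset \hk^\perp$,
  \item $\dim([\hk,\hk]) \leq 1$.
  \end{enumerate}
\end{prop}

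\begin{proof}
  Conditions (1) and (2) are equivalent by Lemma \ref{wedge}. Since
  $\hk^\perp$ is a line, (2) implies (3). By Lemma \ref{three}, (3)
  implies (2).
\end{proof}

\begin{cor} \label{main}
  Let $(\g,B)$ and $(\g',B')$ be quadratic Lie algebras with 3-forms
  $I$ and $I'$, and let $A : \g \to \g'$ be a Lie algebra isomorphism.
  Then ${}^tA(\Vs_{I'}) = \Vs_I$. In particular, $\dup(\g) =
  \dup(\g')$.
\end{cor}

\begin{proof}
  Condition (3) involves only the bracket, so $A$ preserves it.
\end{proof}

This proves Theorem 1.

\begin{rem}
  Neither the Jacobi identity nor any property of $\CC$ has been
  used. Theorem 1 therefore holds over every field, for any
  finite-dimensional algebra with an alternating product and a
  non-degenerate invariant symmetric bilinear form.
\end{rem}

\section{Invariant forms on singular quadratic Lie algebras}

\subsection{} \label{setup} Let $(\g,B)$ be singular. Choose $X_0 \neq
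0$ such that $\alpha := B(X_0, \cdot)$ lies in $\Vs_I$, and put $\hk =
\ker(\alpha) = X_0^\perp$. Evaluation on a basis of $\g$ that extends
a basis of $\hk$ shows:

\medskip

\noindent $(*)$ \ {\em an alternating form on $\g$ is zero if it
  vanishes whenever all its arguments but the last lie in $\hk$.}

\medskip

\noindent Since $I \neq 0$, it follows that $[\hk,\hk] \neq \{0\}$. By
Proposition \ref{hyper},
\begin{equation} \label{line}
  [\hk,\hk] = \CC X_0.
\end{equation}

\subsection{} We can now prove Theorem 2.

\begin{prop} \label{forms}
  A symmetric bilinear form $B'$ on $\g$ is invariant if, and only if,
  $B' - \mu B$ vanishes on $[\g,\g] \times \g$ for some $\mu \in
  \CC$. These forms make up a space of dimension $1 + z(z+1)/2$, where
  $z = \dim(\Zs(\g))$.
\end{prop}

\begin{proof}
  Let $B'$ be invariant. By (\ref{line}) and Lemma \ref{three} applied
  to $B'$, we have $B'(X_0,\hk) = 0$. So $B'(X_0,\cdot) = \mu \alpha$
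  for some $\mu$. The invariant form $B'' = B' - \mu B$ satisfies
  $B''(X_0,\g) = 0$, that is, $I_{B''}(\hk,\hk,\g) = 0$. By $(*)$,
  $I_{B''} = 0$, as required.

  Conversely, the symmetric forms vanishing on $[\g,\g] \times \g$ are
  clearly invariant. They are the symmetric forms on $\g/[\g,\g]$, a
  space of dimension $z$, and $B$ is not one of them.
\end{proof}

\section{Double extensions and classification}

\subsection{} We begin with the construction of \cite{Kac, MR, FS}, in
the special case that we need.

\begin{defn}
  Let $\qk$ be a quadratic vector space and let $C \in \ok(\qk)$ be a
  skew-symmetric map. The {\em double extension} $\g_C$ is the
  quadratic space $(\CC X_0 \oplus \CC Y_0) \oplusp \qk$, where $X_0$,
  $Y_0$ are isotropic and $B(X_0,Y_0) = 1$, with the bracket for which
  $X_0$ is central and
  \[ [Y_0,X] = C(X), \qquad [X,Y] = B(C(X),Y) X_0, \qquad \forall \
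  X, Y \in \qk. \]
\end{defn}

Extend $C$ by zero on $X_0$ and $Y_0$. Then $C$ is a derivation of the
nilpotent Lie algebra $X_0^\perp = \CC X_0 \oplus \qk$, so $\g_C$ is a
solvable Lie algebra. With $\alpha = B(X_0,\cdot)$ and $\Omega(X,Y) =
B(C(X),Y)$, one has $B([X,Y],Z) = (\alpha \wedge \Omega)(X,Y,Z)$ on
$\g_C$. Thus $B$ is invariant and $I = \alpha \wedge \Omega$. If $C
\neq 0$, then $\g_C$ is singular and
\begin{equation} \label{derived}
  [\g_C,\g_C] = \CC X_0 \oplus \im(C).
\end{equation}

As in \cite{DPU}, for $\lambda \neq 0$ we use the isometry $T_\lambda$
that fixes $\qk$ pointwise and sends $X_0$, $Y_0$ to $\lambda^{-1}
X_0$, $\lambda Y_0$. It multiplies $\alpha$ by $\lambda$ and preserves
$\Omega$, so
\begin{equation} \label{scale}
  {}^tT_\lambda(I) = \lambda I.
\end{equation}
An isometry of quadratic Lie algebras preserves the brackets exactly
when it preserves the 3-forms. Hence $\g_{\lambda C} \iiso \g_C$,
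where $\iiso$ denotes i-isomorphism.

\begin{prop} \label{structure}
  Let $(\g,B)$ be singular. Then either $\g$ is a double extension
  $\g_C$ with $C \neq 0$, or $\g = \sk \oplusp \Zs(\g)$ with $\sk
  \simeq \ok(3)$.
\end{prop}

\begin{proof}
  We use the notation of Subsection \ref{setup}.

  Suppose first that $X_0$ can be chosen central. By (\ref{line}),
  $X_0 \in [\g,\g] = \Zs(\g)^\perp$, so $X_0$ is isotropic. Take an
  isotropic $Y_0$ with $B(X_0,Y_0) = 1$ and put $\qk =
  \{X_0,Y_0\}^\perp \subset \hk$. The skew-symmetric map $\ad(Y_0)$
  kills $X_0$ and $Y_0$, so it restricts to some $C \in \ok(\qk)$. For
  $X$, $Y \in \qk$, (\ref{line}) gives
  \[ [X,Y] = B([X,Y],Y_0) X_0 = B(C(X),Y) X_0. \]
  Thus $\g = \g_C$, and $C \neq 0$ because $\g$ is not Abelian.

  Suppose now that no choice of $X_0$ is central. An element $Z$
  commuting with $\hk$ is central, by $(*)$ applied to
  $I(Z,\cdot,\cdot)$. By (\ref{line}), the bracket on $\hk$ is an
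  alternating form times $X_0$. So we can write
  \[ \hk = \CC E \oplus \CC F \oplus \kk, \qquad [E,F] = X_0, \qquad
  [E,\kk] = [F,\kk] = \{0\}. \]
  By the Jacobi identity, $X_0 = [E,F]$ commutes with $\kk$. If
  $[\kk,\kk]$ were non-zero, it would contain $X_0$, which would then
  commute with $E$ and $F$ as well, and be central. Therefore
  $[\kk,\hk] = \{0\}$ and $\kk \subset \Zs(\g)$. So $\sk := [\g,\g] =
  \Zs(\g)^\perp$ has dimension at most 3, and exactly 3 by Lemma
  \ref{three}.

  If $X$ were a non-zero element of $\sk \cap \Zs(\g)$, then $\Zs(\g)$
  would have codimension 2 in $X^\perp$, whence
  $\dim([X^\perp,X^\perp]) \leq 1$. By Proposition \ref{hyper}, $X$
  would be a central choice of $X_0$. So $\g = \sk \oplusp \Zs(\g)$.
  Then $\sk$ is a perfect Lie algebra of dimension 3, that is, $\sk
  \simeq \ok(3)$.
\end{proof}

\subsection{} Next we compare the two notions of isomorphism.

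\begin{prop} \label{iso}
  Let $(\g,B)$ be solvable and singular, and let $(\g',B')$ be a
  quadratic Lie algebra with $\g' \simeq \g$. Then $\g' \iiso \g$.
\end{prop}

\begin{proof}
  We may assume that $\g' = \g$ as Lie algebras. Write $B'(X,Y) =
  B(D(X),Y)$, with $D$ invertible and symmetric for $B$. By Lemma
  \ref{root}, $D = S^2$ with $S$ a polynomial in $D$. Then $S$ is
  symmetric too, so it is an isometry from $(\g,B')$ onto $(\g,B)$.

  By Proposition \ref{forms}, $D$ is a scalar on $[\g,\g]$. Hence $S$
  acts there as a scalar $s \neq 0$, and $I' = s^2 I$. Moreover,
  \[ I(X,Y,S(Z)) = B(S([X,Y]),Z) = s \, I(X,Y,Z). \]
  Since $I$ is alternating, the same holds in each argument, so
  ${}^tS(I) = s^3 I$. By Proposition \ref{structure}, $(\g,B)$ is a
  double extension. By (\ref{scale}), the isometry $T_{1/s} \circ S$
  pulls $I$ back to $s^2 I = I'$, so it is an i-isomorphism.
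\end{proof}

\subsection{} It remains to decide when two double extensions are
i-isomorphic.

\begin{prop} \label{orbits}
  Let $C$, $C' \in \ok(\qk)$ be non-zero. Then $\g_C \iiso \g_{C'}$
  if, and only if, $C' = \lambda \, U C U^{-1}$ for some $U \in
  \OO(\qk)$ and $\lambda \neq 0$.
\end{prop}

\begin{proof}
  The condition is sufficient: extend $U$ by the identity on $X_0$ and
  $Y_0$, and use $\g_{\lambda C} \iiso \g_C$. Conversely, let $A :
  \g_C \to \g_{C'}$ be an i-isomorphism. By (\ref{derived}), $C$ and
  $C'$ have the same rank, which is even since it is the rank of
  $\Omega$.

  Assume $\rank(C) \geq 4$. If $\Vs_I$ contained some $\beta \notin
  \CC\alpha$, the proof of Lemma \ref{wedge} would give $I = \alpha
  \wedge \beta \wedge \gamma$ for some $\gamma \in \g_C^*$. The center
  would then have codimension at most 3, contrary to (\ref{derived}).
  So $\Vs_I = \CC\alpha$, and likewise for $C'$. By Corollary
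  \ref{main}, $A$ preserves $X_0^\perp$, hence also $\CC X_0$. It thus
  induces an isometry $U$ of $X_0^\perp / \CC X_0 \simeq \qk$, and
  $A(Y_0) \in c Y_0 + X_0^\perp$ with $c \neq 0$. For $X \in \qk$, the
  relation $A([Y_0,X]) = [A(Y_0),A(X)]$, read modulo $X_0$, gives $UC
  = c \, C' U$.

  Assume $\rank(C) = 2$. By (\ref{derived}), $B$ has the same rank on
  $\im(C)$ as on $[\g_C,\g_C]$, and likewise for $C'$. So the planes
  $\im(C)$ and $\im(C')$ are isometric. By Witt's theorem, an isometry
  between subspaces of $\qk$ extends to $\qk$. We may therefore
  conjugate $C$ by an element of $\OO(\qk)$ and assume $\im(C) =
  \im(C')$. The alternating forms of $C$ and $C'$ then both factor
  through the plane $\qk / \im(C)^\perp$, so they are proportional.
\end{proof}

Every quadratic vector space of dimension $n$ is isometric to $\CC^n$,
so Propositions \ref{structure}, \ref{iso} and \ref{orbits} prove
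Theorem 3.

\begin{rem}
  By Lemma \ref{similar}, the result can also be stated as follows:
  for non-zero $C$, $C' \in \ok(n)$, one has $\g_C \simeq \g_{C'}$ if,
  and only if, $C'$ has the Jordan form of a non-zero multiple of $C$.
  The Jordan forms occurring in $\ok(n)$ are known
  \cite[Ch.~XI]{Gan}. They are those in which blocks of each size
  occur equally often for $\lambda$ and $-\lambda$, and nilpotent
  blocks of each even size occur an even number of times. This makes
  the classification explicit.
\end{rem}

\section{Appendix}

Both lemmas below are classical \cite[Ch.~XI]{Gan}. Neither is used
for Theorems 1 and 2.

\begin{lem} \label{root}
  An invertible operator $D$ has a square root that is a polynomial in
  $D$.
\end{lem}

\begin{proof}
  Let $m = \prod_i (x - \lambda_i)^{k_i}$ be the minimal polynomial of
  $D$. Choose a polynomial $p$ that agrees at each $\lambda_i \neq 0$,
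  to order $k_i - 1$, with a local branch of $\sqrt{x}$. Then $m$
  divides $p^2 - x$, so $p(D)^2 = D$.
\end{proof}

\begin{lem} \label{similar}
  Similar elements of $\ok(n)$ are conjugate under $\OO(n)$.
\end{lem}

\begin{proof}
  Let $C'P = PC$ with $P$ invertible. Taking adjoints gives $P^*C' =
  CP^*$, so $P^*P$ commutes with $C$. Let $S$ be a square root of
  $P^*P$ as in Lemma \ref{root}. It is symmetric and commutes with
  $C$. Hence $U = PS^{-1}$ is orthogonal and $C' = UCU^{-1}$.
\end{proof}

\end{document}
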